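\documentclass[11pt,a4paper]{article}

\usepackage{amsmath,amsfonts,amssymb,amsthm}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\norm}[1]{\left\|#1\right\|}
\newcommand{\set}[1]{\left\{#1\right\}}
\newcommand{\al}{\alpha}
\newcommand{\s}{\sigma}
\newcommand{\eps}{\varepsilon}
\newcommand{\ro}{\mathbf 0}
\newcommand{\on}{\mathbf 1}
\newcommand{\ex}{\mathrm e}
\newcommand{\NN}{\mathcal N}
\newcommand{\supp}{\operatorname{supp}}

\begin{document}

\title{Entropy of Weighted Summation Operators on Trees --\\
A Short Proof in the Critical Case}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Lifshits and Linde proved that a weighted summation operator from
$\ell_1(T)$ to $\ell_q(T)$, $1<q\le 2$, on an arbitrary tree $T$ has entropy
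numbers $O(n^{-1/q'})$ if the metric entropy of $T$ has the critical growth
$O(\eps^{-q'})$. We give a short elementary proof. The tree is cut in one
pass from the leaves to the root, the mass is moved to the cut points, and
the resulting coefficients are rounded. No entropy estimates for convex
hulls or for finite--dimensional operators are needed. The argument works
for all $1<q<\infty$, with a constant independent of $q$.
\end{abstract}

\section{Introduction}

Let $T$ be a tree with root $\ro$, and write $t\preceq s$ if $t$ belongs to
the path joining $\ro$ and $s$. Fix $1<q<\infty$ and let $1/q'=1-1/q$. We
consider weights $\al,\s:T\to(0,\infty)$ such that $\s$ is non--increasing
with respect to $\preceq$ and
\begin{equation}\label{bound}
\kappa:=\sup_{s\in T}\ \s(s)\Big(\sum_{t\preceq s}\al(t)^q\Big)^{1/q}<\infty .
\end{equation}
They define the weighted summation operator
\[
(V_{\al,\s}\mu)(t):=\al(t)\sum_{s\succeq t}\s(s)\mu(s),\qquad t\in T,
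\]
which maps the real space $\ell_1(T)$ into $\ell_q(T)$ and has norm $\kappa$.
Its compactness is measured by the entropy numbers. For an operator $V$,
the number $e_n(V)$ is the infimum of those $\eps>0$ for which $2^{n-1}$
balls of radius $\eps$ cover the image of the unit ball; see \cite{CS}.

Lifshits and Linde \cite{LL1} associated with the weights a metric $d$ on
$T$. One puts $d(t,t):=0$,
\begin{equation}\label{metric}
d(t,s):=\max_{t\prec v\preceq s}\ \s(v)
\Big(\sum_{t\prec\tau\preceq v}\al(\tau)^q\Big)^{1/q}
\qquad\text{if } t\prec s,
\end{equation}
and in general $d(t,s):=d(t\wedge s,t)+d(t\wedge s,s)$, where $t\wedge s$ is
the last common ancestor of $t$ and $s$. Let $N(T,d,\eps)$ be the least
number of open $\eps$--balls covering $T$. For $1<q\le2$ and
$\log N(T,d,\eps)\le c\,\eps^{-a}$, sharp bounds for $e_n(V_{\al,\s})$ were
deduced in \cite{LL1} from the entropy of convex hulls, except when $a=q'$.
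At this critical value general convex hulls carry an additional logarithm,
as Gao \cite{Gao} showed for $q=2$. Lifshits \cite{Lif} found that the
logarithm is absent for a particular operator on the binary tree, and
Lifshits and Linde \cite[Theorem 1.1]{LL2} established this for all trees
and $1<q\le 2$. Our purpose is to give a short proof of their theorem, in
the following form.

\begin{thm}\label{main}
Let $T$ be any tree, let $1<q<\infty$, and let $\al,\s$ satisfy
$(\ref{bound})$ with $\s$ non--increasing. Assume that for some $c_0>0$
\begin{equation}\label{Nbound}
\log N(T,d,\eps)\le c_0\,\eps^{-q'},\qquad \eps>0 .
\end{equation}
Then, with a numerical constant $c$, for all $n\ge1$
\begin{equation}\label{mainest}
e_n(V_{\al,\s}:\ell_1(T)\to\ell_q(T))
\le c\,c_0^{1/q'}\,n^{-1/q'}+2^{1-n/2}\,\al(\ro)\s(\ro).
\end{equation}
\end{thm}

The exponentially small term in (\ref{mainest}) does not appear in
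\cite{LL2}, but some term of this kind is necessary. Indeed, $d$ does not
depend on $\al(\ro)$, while the root coordinate alone gives
$e_n(V_{\al,\s})\ge 2^{1-n}\al(\ro)\s(\ro)$. The proof in \cite{LL2} uses the
inequality $\kappa\le(c_0/\log 2)^{1/q'}$, which thus contains a tacit
assumption on $\al(\ro)$. Under that inequality, or whenever
$\al(\ro)\s(\ro)$ is at most a constant multiple of $c_0^{1/q'}$, the first
term in (\ref{mainest}) absorbs the second. We then get exactly the bound
$c\,c_0^{1/q'}n^{-1/q'}$ stated there. (The word ``non--decreasing'' in
\cite[Theorem 1.1]{LL2} is a misprint for ``non--increasing''.)

For $q=2$ the following example is the one treated in \cite{Lif}.

\begin{cor}
On the infinite binary tree let $\s(t)=1$ and $\al(t)=(|t|+1)^{-1}$, where
$|t|$ is the generation of $t$. Then $e_n(V_{\al,\s})\le c(q)\,n^{-1/q'}$ for
every $1<q<\infty$.
\end{cor}

\begin{proof}
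The generations $0,\dots,k$ contain $2^{k+1}-1$ vertices, and every vertex
is at distance less than $(q-1)^{-1/q}(k+1)^{-1/q'}$ from one of them. This
gives (\ref{Nbound}) with $c_0$ depending only on $q$.
\end{proof}

Let us compare our proof with the earlier ones. In \cite{LL2} the weight
$\s$ is discretized and the operator is localized. Then a refining sequence
of partitions with a minimality property is constructed, and its elements
are classified as heavy or light. Finally the operator is split into four
parts, three of which are estimated by three different entropy theorems.
Vasil'eva \cite{Vas} developed the approach of \cite{Lif} for critical
operators from $\ell_p$ to $\ell_q$, $1<p<q<\infty$, on trees of bounded
degree. The closest recent work is that of Wang \cite[Section 3.1]{Wang},
who constructs an explicit cover in the case of finite trees, $q=2$ and
$\al=\s=1$, with a bound adapted to the whole covering profile of the tree.
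That construction retains the hierarchy of heavy and light cells, and
combines it with sampling and with rounding along a depth--first order.

We use none of these devices. Instead we take nets closed under $\wedge$ and
cut the tree starting from the leaves. The error is then controlled by an
induction in which the mass is halved at each step, and the cut points are
so few that their coefficients can be rounded one by one.

Several ideas are borrowed. Comparing a mass with a level divided by $n$,
and moving mass to ancestors depending on $\mu$, both come from \cite{Lif}.
Nets consisting of ancestors, and the vectors
$\delta_s-\frac{\s(s)}{\s(r)}\delta_r$, occur in \cite{LL1}, the latter in the
lower estimates. Charging a vertex according to the first net that contains
it, and counting vectors by their total charge, appears in \cite{Wang}.
Cutting a tree from the leaves when a threshold is exceeded is a classical
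partitioning method, cf.~\cite{KM}.

\section{Trees}

Trees may be finite or infinite. We call $t$ an \emph{ancestor} of $s$, and
$s$ a \emph{descendant} of $t$, if $t\preceq s$. We write
$[t,s]:=\set{v:t\preceq v\preceq s}$ and define $(t,s]$ and $[t,s)$
accordingly. The unit vector at $s$ is $\delta_s$, and
$|\mu|(A):=\sum_{s\in A}|\mu(s)|$ for $A\subseteq T$.

A non--empty set $A\subseteq T$ has a last common ancestor $\bigwedge A$. If
$a\in A$, the vertices $a\wedge b$, $b\in A$, lie in the finite chain
$[\ro,a]$, and the least of them is $\bigwedge A$. Thus
\begin{equation}\label{meet}
\text{for every $a\in A$ there is a $b\in A$ with }
\textstyle\bigwedge A=a\wedge b .
\end{equation}
Besides the triangle inequality for $d$ (see \cite[Section 3]{LL1}), we need
only two immediate consequences of its definition:
\begin{equation}\label{dprop}
d(s\wedge t,s)\le d(s,t),\qquad\text{and}\qquad
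\s(s)\norm{\al\on_{(r,s]}}_q\le d(r,s)\quad\text{if } r\preceq s .
\end{equation}

\section{Reduction of the Problem}

From now on the assumptions of Theorem \ref{main} are in force. The only
reduction is to delete the root coordinate. Define
$V_0:\ell_1(T)\to\ell_q(T)$ by
\[
V_0\delta_s:=\s(s)\,\al\on_{(\ro,s]},\qquad s\in T .
\]
By (\ref{Nbound}), a single ball of radius $(2c_0)^{1/q'}$ covers $T$, because
$\ex^{1/2}<2$. Hence (\ref{dprop}) gives
\begin{equation}\label{normV0}
\norm{V_0}\le\sup_{s\in T}d(\ro,s)\le 2(2c_0)^{1/q'}\le 4c_0^{1/q'} .
\end{equation}
We shall prove the following.

\begin{thm}\label{main1}
For every $n\ge1$ we have $e_{13n+1}(V_0)\le 16\,(c_0/n)^{1/q'}$.
\end{thm}

Together with (\ref{normV0}) and the monotonicity of entropy numbers, this
yields $e_k(V_0)\le c\,(c_0/k)^{1/q'}$ for all $k\ge1$. The operator
$V_{\al,\s}-V_0$ maps the unit ball into the segment
$\set{x\delta_\ro:|x|\le\al(\ro)\s(\ro)}$. Adding the centers of two coverings,
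we obtain
\[
e_{2k-1}(V_{\al,\s})\le e_k(V_0)+2^{1-k}\al(\ro)\s(\ro),
\]
and Theorem \ref{main} follows with $k=\lceil n/2\rceil$.

\section{Proof of Theorem \ref{main1}}

The plan is as follows. In Subsection \ref{sub41} each vertex $t$ receives a
level $w(t)$, which is roughly the number of bits needed to specify it.
Given $n$ and $\mu$, we choose in Subsection \ref{sub42} cut points whose
levels add up to at most $n$. In Subsection \ref{sub43} we show that moving
$\mu$ to these points changes $V_0\mu$ by $O(n^{-1/q'})$. In Subsection
\ref{sub44} we round the new coefficients and count the possible outcomes.

\subsection{Nets and Levels}\label{sub41}

For $m\ge0$ put $\eps_m:=\big(2c_0/(m+1)\big)^{1/q'}$.

\begin{lem}\label{nets}
There are sets $S_m\subseteq T$, $m\ge0$, with the following properties.
\begin{enumerate}
\item $S_0=\set{\ro}$ and $\#S_m\le\ex^{m+1}$.
\item If $s,t\in S_m$, then $s\wedge t\in S_m$.
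\item Every $s\in T$ has an ancestor $r\in S_m$ with
$\s(s)\norm{\al\on_{(r,s]}}_q\le2\eps_m$.
\end{enumerate}
\end{lem}

\begin{proof}
By (\ref{Nbound}) we can cover $T$ by $\eps_m$--balls $U_1,\dots,U_N$ with
$N\le\ex^{(m+1)/2}$. Let
\[
r_j:=\textstyle\bigwedge U_j,\qquad S_m:=\set{r_i\wedge r_j:1\le i,j\le N}.
\]
Then $\#S_m\le N^2$, and for $m=0$ we have $N=1$ and $r_1=\ro$. By
(\ref{meet}), the last common ancestor of any non--empty family of $r_j$'s
is of the form $r_i\wedge r_j$, which gives property 2. If $s\in U_j$, then
(\ref{meet}) provides $t\in U_j$ with $r_j=s\wedge t$. Hence
$d(r_j,s)\le d(s,t)<2\eps_m$, and property 3 follows from (\ref{dprop}).
\end{proof}

Define the \emph{level} of a vertex by
\[
w(t):=\min\set{m\ge0:t\in S_m},
\]
with $w(t)=\infty$ if $t$ lies in none of the nets. Only the root has level
$0$, and at most $\ex^{m+1}$ vertices have level $m$.

\subsection{Cutting the Tree}\label{sub42}

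Fix $n\ge1$ and $\mu\in\ell_1(T)$ with $\norm{\mu}_1\le1$. Given a set
$R\subseteq T$ of cut points, let
\[
C_t:=\set{s\succeq t:[t,s]\cap R=\emptyset},\qquad t\in T .
\]
This set is empty for $t\in R$, and it can only shrink when $R$ grows.

\begin{lem}\label{cut}
There is a finite set $R\subseteq T$ containing $\ro$ such that
\begin{equation}\label{cost}
\sum_{r\in R}w(r)\le n
\end{equation}
and
\begin{equation}\label{small}
|\mu|(C_t)\le\frac{w(t)}{n}\qquad\text{for all } t\in T .
\end{equation}
\end{lem}

\begin{proof}
List the finitely many vertices with $1\le w(t)\le n$ so that each comes
before its proper ancestors. Start with $R=\set{\ro}$ and go through the
list. If (\ref{small}) fails for $t$ when its turn comes, denote the current
set $C_t$ by $A_t$ and then insert $t$ into $R$. After its turn $t$ satisfies
(\ref{small}), and it continues to do so. For vertices outside the list
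(\ref{small}) is trivial, since $C_\ro=\emptyset$ and $\norm{\mu}_1\le1$.

The sets $A_t$ are disjoint. Indeed, $A_t$ consists of descendants of $t$.
A vertex $t'$ inserted later is either incomparable with $t$ or a proper
ancestor of the cut point $t$, and in both cases $A_{t'}$ contains no
descendant of $t$. Since $w(t)<n\,|\mu|(A_t)$ for each inserted $t$, summation
gives (\ref{cost}).
\end{proof}

\subsection{The Approximation Error}\label{sub43}

Take $R$ from Lemma \ref{cut}. Let $\pi(s)$ be the last element of $R$ in
$[\ro,s]$, and set
\[
\nu:=\sum_{s\in T}\mu(s)\,\frac{\s(s)}{\s(\pi(s))}\,\delta_{\pi(s)} .
\]
Then $\nu$ is supported by $R$, and $\norm{\nu}_1\le1$ because $\s$ is
non--increasing.

\begin{prop}\label{error}
We have $\norm{V_0\mu-V_0\nu}_q\le 8\,(c_0/n)^{1/q'}$.
\end{prop}

\begin{proof}
The vector to be estimated is
\[
y:=V_0\mu-V_0\nu=\sum_{s\in T}\mu(s)\,\s(s)\,\al\on_{(\pi(s),s]} .
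\]
It vanishes on $R$. If $u\notin R$, then $(\pi(s),s]\cap C_u$ equals $[u,s]$
for $s\in C_u$ and is empty otherwise. Thus
\begin{equation}\label{yCu}
y\on_{C_u}=\sum_{s\in C_u}\mu(s)\,\s(s)\,\al\on_{[u,s]} .
\end{equation}
With $K:=2^q(4c_0/n)^{q-1}$ we claim that
\begin{equation}\label{claim}
\norm{y\on_{C_u}}_q^q\le2K\,|\mu|(C_u),\qquad u\notin R .
\end{equation}
Write $G:=|\mu|(C_u)$, which we may assume positive. We argue by induction
on the integer $m:=\lfloor nG/2\rfloor$.

If $S_m$ does not meet $C_u$, put $D:=C_u$. This is always the case for
$m=0$. Otherwise let $z:=\bigwedge(S_m\cap C_u)$. Then $z\in C_u$, and
$z\in S_m$ by property 2 of Lemma \ref{nets}. Moreover,
$S_m\cap C_u\subseteq C_z\subseteq C_u$, and we put $D:=C_u\setminus C_z$.
By (\ref{small}),
\[
|\mu|(C_z)\le\frac mn\le\frac G2 .
\]
The integer attached to $z$ is therefore at most $m/2<m$, and the induction
hypothesis gives
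\begin{equation}\label{inner}
\norm{y\on_{C_z}}_q^q\le KG .
\end{equation}

In both cases $D$ contains no point of $S_m$. For $s\in C_u$ the set
$[u,s]\cap D$ is either empty or an interval $[u,v]$ with $v\preceq s$. In
the latter case the ancestor $r\in S_m$ of $v$ given by property 3 must
satisfy $r\prec u$, so that
\[
\s(s)\norm{\al\on_{[u,s]\cap D}}_q\le\s(v)\norm{\al\on_{(r,v]}}_q\le2\eps_m .
\]
Now (\ref{yCu}), the triangle inequality and $m+1>nG/2$ imply
\begin{equation}\label{outer}
\norm{y\on_D}_q^q\le(2\eps_mG)^q
=2^qG^q\Big(\frac{2c_0}{m+1}\Big)^{q-1}\le KG .
\end{equation}
This proves (\ref{claim}) if $D=C_u$. In the other case we add (\ref{inner})
and (\ref{outer}).

Finally, as $u$ runs over the vertices outside $R$ whose parent lies in $R$,
the sets $C_u$ partition $T\setminus R$. Summing (\ref{claim}) over them we
get $\norm{y}_q^q\le2K$, and
$(2K)^{1/q}=2^{2+1/q'}(c_0/n)^{1/q'}\le 8\,(c_0/n)^{1/q'}$.
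\end{proof}

\subsection{Rounding and Counting}\label{sub44}

Let $T_n:=\set{t\in T:1\le w(t)\le n}$ and $h(t):=\ex^{-2w(t)}$. Then
\begin{equation}\label{kraft}
\sum_{t\in T_n}h(t)\le\sum_{m\ge1}\ex^{m+1}\ex^{-2m}=\frac{\ex}{\ex-1}<2 .
\end{equation}
Denote by $\NN_n$ the set of all vectors $\lambda$ supported by $T_n$ such
that each $\lambda(t)$, $t\in T_n$, is an integer multiple of $h(t)/n$ and
\[
\norm{\lambda}_1\le1,\qquad\sum_{t\in\supp\lambda}w(t)\le n .
\]
This set does not depend on $\mu$.

\begin{lem}\label{count}
We have $\#\NN_n\le2^{13n}$.
\end{lem}

\begin{proof}
Write $\lambda\in\NN_n$ as $\lambda(t)=k_t\,h(t)/n$ with integers $k_t$. Then
\[
\prod_{t\in\supp\lambda}h(t)^2\,\ex^{-|k_t|h(t)}
=\exp\Big(-4\sum_{t\in\supp\lambda}w(t)-n\norm{\lambda}_1\Big)\ge\ex^{-5n}.
\]
Sum this over $\lambda$ and use $\sum_{k\ne0}\ex^{-|k|h}\le2/h$ and
(\ref{kraft}) to obtain
\[
\ex^{-5n}\,\#\NN_n
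\le\prod_{t\in T_n}\Big(1+h(t)^2\sum_{k\ne0}\ex^{-|k|h(t)}\Big)
\le\prod_{t\in T_n}\big(1+2h(t)\big)\le\ex^4 .
\]
Hence $\#\NN_n\le\ex^{9n}\le2^{13n}$.
\end{proof}

We can now finish the proof of Theorem \ref{main1}. Delete the root
coordinate of $\nu$, which does not change $V_0\nu$. Round each other
non--zero coordinate $\nu(t)$ towards zero to a multiple of $h(t)/n$. By
(\ref{cost}) the result is a vector $\lambda\in\NN_n$, and by (\ref{normV0})
and (\ref{kraft})
\[
\norm{V_0\nu-V_0\lambda}_q\le4c_0^{1/q'}\cdot\frac2n\le8\,(c_0/n)^{1/q'} .
\]
In view of Proposition \ref{error}, for every $\mu$ in the unit ball the
vector $V_0\mu$ lies within $16\,(c_0/n)^{1/q'}$ of the set $V_0(\NN_n)$.
By Lemma \ref{count} this set has at most $2^{13n}$ elements. \qed

\section{Final Remarks}

Closing the nets under $\wedge$ only squares their size, but it is the step
that makes the induction work. The points of an arbitrary net could lie in
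many different branches of $C_u$, which together carry almost all of its
mass. For a closed net they all descend from one net point $z$, and a single
application of (\ref{small}) bounds the mass of all these branches at once.

The value of the exponent in (\ref{Nbound}) matters only in (\ref{outer}).
Suppose that $\log N(T,d,\eps)\le c_0\,\eps^{-a}$ for some $a\ge q'$, and take
$\eps_m:=(2c_0/(m+1))^{1/a}$ and $K:=2^q(4c_0/n)^{q/a}$. Then
$(2\eps_mG)^q\le K\,G^{q-q/a}\le KG$, since $G\le1$ and $q-q/a\ge1$. The rest
of the proof is unchanged, so (\ref{mainest}) holds with $a$ in place of
$q'$. The order $n^{-1/a}$ was obtained in \cite[Section 4]{LL1} for
$a>\max\set{2,q'}$. By the lower estimates in \cite[Section 5]{LL1}, it is
sharp for every $a\ge q'$ when $\log N(T,d,\eps)$ is of order $\eps^{-a}$ as
$\eps\to0$.

\end{document}
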